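\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{definition}[claim]{Definition}
\newtheorem{theorem}{Theorem}

\def\<{\langle}\def\>{\rangle}
\def\E{\mathbb{E}}\def\prob{\mathbb{P}}\def\reals{\mathbb{R}}
\def\sT{{\sf T}}\def\eps{\varepsilon}\def\de{{\rm d}}
\def\bA{\mathbf{A}}\def\bB{\mathbf{B}}\def\bD{\mathbf{D}}\def\bE{\mathbf{E}}
\def\bR{\mathbf{R}}\def\bX{\mathbf{X}}\def\bY{\mathbf{Y}}\def\bZ{\mathbf{Z}}
\def\be{\mathbf{e}}\def\bg{\mathbf{g}}\def\bh{\mathbf{h}}\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}\def\br{\mathbf{r}}\def\bs{\mathbf{s}}\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}\def\bw{\mathbf{w}}\def\bx{\mathbf{x}}\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}\def\one{\mathbf{1}}
\def\bmu{{\boldsymbol\mu}}\def\bphi{{\boldsymbol\phi}}
\def\cc{{\sf c}}\def\Res{{\rm Res}}\def\sgn{{\rm sign}}
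\def\cC{{\cal C}}\def\cD{{\cal D}}\def\cE{{\cal E}}\def\cO{{\cal O}}

\title{Non-negative Principal Component Analysis:\\
A Unique Stationary Point at Every Signal Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-negative principal component analysis (PCA) maximizes a quadratic form over the unit vectors of the positive orthant. The problem is NP-hard and can have exponentially many stationary points. Under a one-spike model, Montanari and Richard computed its asymptotic value and designed a message passing algorithm that approaches it. Practitioners use greedy local search instead. Does local search find the optimum, even when the signal is much weaker than the noise?

We show that it does, through an analogue of the Perron--Frobenius theorem that survives symmetric Gaussian noise. The signal may be any delocalized matrix with non-negative entries, of any rank and of arbitrarily small constant strength.

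Specifically: $(i)$~With exponentially high probability the problem has exactly one stationary point and satisfies a global Polyak--\L ojasiewicz inequality with a dimension-free constant. Both facts survive small adversarial perturbations. $(ii)$~Projected power iteration therefore converges geometrically to the exact optimizer, from every initialization. $(iii)$~We obtain sharp asymptotics for any fixed number of spikes. $(iv)$~We prove that a Lotka--Volterra system with centered symmetric Gaussian interactions is globally stable down to the threshold $\sqrt2$ predicted in physics, beyond the convexity threshold $2$.
\end{abstract}

\section{Introduction}

A matrix with positive entries has exactly one eigenvector direction in the positive orthant, and power iteration finds it. In statistics such a matrix is rarely seen without noise. A standard model for the observation is
\begin{align}\label{eq:model}
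\bX=\bB+\bZ\,,
\end{align}
where $\bB\in\reals^{n\times n}$ is symmetric with non-negative entries. The noise $\bZ$ belongs to the Gaussian orthogonal ensemble (GOE): its entries on and above the diagonal are independent, with $Z_{ij}\sim{\sf N}(0,1/n)$ for $i<j$ and $Z_{ii}\sim{\sf N}(0,2/n)$. The choice $\bB=\beta\bv_0\bv_0^{\sT}$, with $\bv_0\ge0$ a unit vector, gives the symmetric spiked model.

Typical entries of $\bB$ have order $1/n$ and those of $\bZ$ have order $1/\sqrt n$. About half of the entries of $\bX$ are therefore negative, and the Perron--Frobenius theorem says nothing about $\bX$. One can instead impose positivity as a constraint:
\begin{align}\tag*{Non-negative PCA}
\text{maximize}&\quad\<\bv,\bX\bv\>\,,\\
\text{subject to}&\quad\bv\ge0\,,\quad\|\bv\|=1\,.\nonumber
\end{align}
We write $\lambda^+(\bX)$ for the value of this problem and $\bv^+$ for an optimizer.

Montanari and Richard \cite{MR} found the limits of $\lambda^+$ and $\<\bv^+,\bv_0\>$ in the spiked model. They also showed that approximate message passing (AMP) reaches a fraction $1-\delta$ of the optimum, for fixed $\delta$ and $n\to\infty$. Their analysis follows one algorithm from one starting point. As they observe, applied work relies on greedy methods whose success is taken on faith, and on models with several components, which they leave for future work.

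Two questions remain. Can a greedy method get stuck? Can the optimizer itself be computed, rather than approximated to a fixed accuracy? Convexity does not answer them: for weak signals $\lambda^+$ is close to $\sqrt2$, so a positive fraction of the eigenvalues of $\lambda^+-\bX$ are negative.

We answer both questions in the model (\ref{eq:model}).
\begin{enumerate}
\item[$(i)$] The problem has \emph{exactly one stationary point}, with probability exponentially close to one. There are no spurious local maxima and no saddles. Moreover, at every feasible point the optimality gap is at most a constant times the squared norm of the projected gradient. This holds for every $\beta>0$ in the spiked model, and more generally for delocalized non-negative signals of any rank.
\item[$(ii)$] Every method that makes sufficient ascent converges geometrically to $\bv^+$ from every starting point. Projected power iteration reaches distance $\delta$ in $O(\log(1/\delta))$ steps, for all $\delta$ simultaneously, however small $\delta$ is compared with $1/n$.
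\item[$(iii)$] For any fixed number of spikes we determine the limit of $\lambda^+$ and of the overlaps of $\bv^+$ with the spikes. Without a signal, we count the local maxima exactly, in expectation, for every sign-invariant noise distribution with a density.
\item[$(iv)$] As an application outside statistics, we locate the threshold for global stability of Lotka--Volterra equations with centered symmetric Gaussian interactions.
\end{enumerate}

The proof has three components. The first is a first moment bound on \emph{approximate} stationary points, carried out on each of the $2^n$ faces of the orthant. Because the signal is non-negative, the exponent in this bound is a sum of two non-positive terms. Both vanish only at the point predicted by state evolution. The second is a Perron--Frobenius argument, applied to the signal on the relevant face, which shows that the objective is strictly curved downwards at each such point. The third is topological: on a connected feasible set, if all stationary points are isolated strict local maxima then there is only one.

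The results have limits. Except in Theorem \ref{th:null} the noise is Gaussian. We do not treat the rectangular model of \cite{MR}, and we fit one component at a time. For $\bB=0$ we prove that all local maxima have nearly the same value, but we do not compute the exact optimizer.

\subsection{Related literature}

\noindent{\bf Constrained PCA.} Greedy fitting of one non-negative layer at a time is common in the analysis of gene expression data \cite{LO}. The statistical error of cone-projected power iteration is bounded in \cite{DMR,YN} for sufficiently strong signals. These results do not show convergence to the maximizer. Stationary points of our problem are also called Pareto eigenvectors, and a matrix can have exponentially many \cite{See}.

Bandeira, Kunisky and Wein \cite{BKW} proved that for $\bB=0$ the natural semidefinite relaxation has value $2$ rather than $\sqrt2$. They conjecture that no efficient algorithm certifies a bound below $2$. Our results concern search and give no certificate.

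\vspace{0.25cm}
\noindent{\bf Random landscapes.} Counting critical points by a first moment is classical for Gaussian functions on the sphere \cite{ABC}. A sufficiently strong external field leaves only two critical points \cite{FL,BCNS}. The closest work to ours in method is that of Huang and Sellke \cite{HS}, who prove such a statement for approximate critical points on products of spheres. The idea of passing from an approximate solution to a lower bound on a count, at a small exponential cost, appears there. For the TAP free energy of $\mathbb Z_2$ synchronization, \cite{FMM} locates the critical points of low free energy at large signal strength, and \cite{CFM} proves local convexity above the spectral threshold.

Here the domain has exponentially many faces, and the conclusion is global at every signal strength. The sign-flip argument behind Theorem \ref{th:null} comes from the average-case analysis of the simplex method \cite{AM,Tod}.

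\vspace{0.25cm}
\noindent{\bf Theoretical ecology.} Non-rigorous calculations \cite{Bun,BBC} predict that a large Lotka--Volterra system with symmetric Gaussian interactions has a unique attracting equilibrium when its self-regulation exceeds $\sqrt2$. Equilibria of related systems are counted at the same level of rigor in \cite{RRBB}. The rigorous analysis of \cite{AHMN} assumes self-regulation above $2$, where the problem is convex.

\subsection{Organization of the paper}

Section \ref{sec:main} states the main results. Section \ref{sec:curv} presents the curvature estimate on which they rest, and Section \ref{sec:alg} derives the algorithmic consequences. The curvature estimate is proved in Section \ref{sec:proofs}. Appendix \ref{app:main} deduces the theorems of Section \ref{sec:main}.

\section{Main results}\label{sec:main}

\subsection{Definitions}

Let $\Omega=\{\bv\in\reals^n:\bv\ge0,\ \|\bv\|=1\}$ be the feasible set.

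\begin{definition}
For a symmetric matrix $\bY$ and $\bv\in\Omega$, the \emph{residual} is
\begin{align}
\Res_{\bY}(\bv)=\min\big\{\|\lambda\bv-\bY\bv-\bs\|\,:\ \lambda\in\reals,\ \bs\ge0,\ \<\bs,\bv\>=0\big\}\,.
\end{align}
We call $\bv$ \emph{stationary} if $\Res_{\bY}(\bv)=0$.
\end{definition}
The residual is the norm of the projection of $\bY\bv$ on the tangent cone of $\Omega$ at $\bv$. Every local maximizer is stationary.

\begin{definition}\label{def:adm}
Let $\bB=\bB(n)$ be symmetric matrices with non-negative entries, and let $b_i$ be $\sqrt n$ times the Euclidean norm of the $i$-th row. The sequence is \emph{admissible} if
\begin{align}\label{eq:adm}
\liminf_{n\to\infty}\frac1n\<\one,\bB\one\>>0\,,\qquad
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1n\sum_{i:\,b_i>K}b_i^2=0\,.
\end{align}
\end{definition}
The first condition says that the signal does not vanish. The second says that it is not concentrated on $o(n)$ rows. Both hold under the assumptions of \cite{MR}: $\bB=\beta\bv_0\bv_0^{\sT}$ with $\beta>0$, where the empirical law of the entries of $\sqrt n\,\bv_0$ converges together with its second moment. They also hold whenever the numbers $nB_{ij}$ are bounded and their average is bounded away from zero. No assumption is made on the rank, the spectral gap or the irreducibility of $\bB$.

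\subsection{Non-negative signals}

\begin{theorem}\label{th:main}
Let $\bX=\bB+\bZ$ with $\bB$ admissible. There are constants $\eps_*,C_*>0$ such that, for all large $n$, the following holds with probability at least $1-e^{-\eps_*n}$.

For every symmetric $\bE$ with $\|\bE\|\le\eps_*$, the matrix $\bY=\bX+\bE$ has exactly one stationary point $\bv^+$. Further, for every $\bv\in\Omega$,
\begin{align}\label{eq:PL}
\frac1{C_*}\|\bv-\bv^+\|^2\le\lambda^+(\bY)-\<\bv,\bY\bv\>\le C_*\,\Res_{\bY}(\bv)^2\,.
\end{align}
\end{theorem}
The perturbation $\bE$ may depend on $\bZ$. The upper bound in (\ref{eq:PL}) is a Polyak--\L ojasiewicz inequality \cite{Pol}, valid on the whole feasible set.

\subsection{Spiked matrices}

Let $\bB=\bA\bA^{\sT}$, where $\bA\in\reals^{n\times r}$ has non-negative entries and $r$ is fixed. The columns of $\bA$ are the spikes, and their supports may overlap. Assume that the empirical law of the rows of $\sqrt n\,\bA$ converges, with its second moments, to the law of a random vector $V\in\reals^r_{\ge0}$ with $\E V_k>0$ for all $k$. For $G\sim{\sf N}(0,1)$ independent of $V$ and $m\in\reals^r_{\ge0}$, put
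\begin{align}
\cc_V(m)=\sqrt{\E\,(\<m,V\>+G)_+^2}\,,\qquad
{\sf F}_V(m)=\frac{\E\,V(\<m,V\>+G)_+}{\cc_V(m)}\,.
\end{align}

\begin{theorem}\label{th:spikes}
In this setting $\bB$ is admissible, and the equation $m={\sf F}_V(m)$ has a unique solution $m_*\in\reals_{\ge0}^r$. Almost surely,
\begin{align}
\lim_{n\to\infty}\bA^{\sT}\bv^+=m_*\,,\qquad\lim_{n\to\infty}\lambda^+(\bX)=2\cc_V(m_*)-\|m_*\|^2\,.
\end{align}
\end{theorem}
For $r=1$ these are the limits of \cite[Theorem 2]{MR}. Our proof does not use that result.

\subsection{Matrices without a signal}

When the signal is absent, the local maxima can be counted exactly. The formula needs neither Gaussian nor independent entries.

\begin{theorem}\label{th:null}
Let $\bX$ be a random symmetric matrix with a density. Assume that $\bD\bX\bD$ has the law of $\bX$ for every diagonal sign matrix $\bD$. Let $S\subseteq[n]$ be uniformly random and independent of $\bX$. Then, for every Borel set $J\subseteq\reals$,
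\begin{align}
\E\,\#\big\{\text{local maximizers $\bv\in\Omega$ with }\<\bv,\bX\bv\>\in J\big\}=2\,\prob\big\{S\neq\emptyset,\ \lambda_{\max}(\bX_{SS})\in J\big\}\,.
\end{align}
In particular the expected number of local maximizers is $2-2^{1-n}$. For $\bX=\bZ$ and any $\omega_n\to\infty$, with probability tending to one all of them have value within $\omega_n/\sqrt n$ of $\sqrt2$.
\end{theorem}

\subsection{Lotka--Volterra systems}

Fix $\zeta>0$. Let $\br\in\reals^n_{\ge0}$ be growth rates whose empirical law converges, with its second moment, to a law other than $\delta_0$. The usual choice is $\br=\one$. Consider
\begin{align}\label{eq:LV}
\dot x_i=x_i\big(r_i-\zeta x_i+(\bZ\bx)_i\big)\,,\qquad i\in[n]\,.
\end{align}
An equilibrium $\bx\ge0$ is \emph{saturated} if $\br-\zeta\bx+\bZ\bx\le0$, that is, if no absent species can invade.

\begin{theorem}\label{th:LV}
The following hold with probability tending to one. If $\zeta>\sqrt2$, the system (\ref{eq:LV}) has exactly one saturated equilibrium, and every solution with strictly positive initial condition converges to it. If $\zeta<\sqrt2$, some solutions with strictly positive initial condition are unbounded.
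\end{theorem}

\subsection{Additional notations}

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $\|\cdot\|_F$ for the Frobenius norm. A scalar added to a matrix stands for that multiple of the identity. The vector $\bx_S$ agrees with $\bx$ on $S$ and vanishes elsewhere, and $\bY_{SS}$ is a principal submatrix. The entrywise product is denoted by $\circ$. The standard Gaussian density and distribution function are $\phi$ and $\Phi$, and $\bg$ is a standard Gaussian vector in $\reals^n$, independent of $\bZ$.

Constants $C$ and those implicit in $O(\cdot)$ depend only on the sequence $\bB$. We use Gaussian concentration and basic facts on the GOE \cite{AGZ} without further comment, including $\prob\{\|\bZ\|>3\}\le e^{-n/C}$.

\section{Curvature at approximate stationary points}\label{sec:curv}

A \emph{configuration} is a tuple $(S,\bv,\bs,\lambda)$ in which $S\subseteq[n]$, $\bv\in\Omega$ is supported in $S$, $\bs\ge0$ is supported in $S^c$, and $\lambda\in\reals$. For a non-zero $\by$ supported in $S$, let $T(S,\by)$ be the space of vectors supported in $S$ and orthogonal to $\by$.

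For $\bmu\in\reals^n_{\ge0}$, consider the Gaussian vector $\bw=\bmu+\bg/\sqrt n$ and define
\begin{align}
\bh(\bmu)=\E\,\bw_+\,,\quad\cc(\bmu)=\sqrt{\E\|\bw_+\|^2}\,,\quad\rho(\bmu)=\frac1n\sum_{i=1}^n\prob\{w_i>0\}\,,\quad\ell(\bmu)=\cc(\bmu)+\frac{\rho(\bmu)}{\cc(\bmu)}\,.
\end{align}
These functions are Lipschitz in $\bmu$, uniformly in $n$. Put $p_i=\Phi(\sqrt n\mu_i)$, and let $\bphi$ have entries $\phi(\sqrt n\mu_i)/\sqrt n$. Integration by parts gives
\begin{align}\label{eq:ident}
\bh=\bp\circ\bmu+\bphi\,,\qquad\cc^2=\<\bmu,\bh\>+\rho\,.
\end{align}
Also $\rho\ge1/2$ and $1/\sqrt2\le\cc\le1+\|\bmu\|$.

\begin{proposition}\label{prop:key}
Let $\bB$ be admissible. There is $\Delta>0$ such that for every $\delta>0$ there is $\eps>0$ with the following property. For all large $n$, with probability at least $1-e^{-\eps n}$, we have $\|\bZ\|\le3$, and every configuration with $\|\lambda\bv-\bX\bv-\bs\|\le\eps$ satisfies
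\begin{align}
&\big\|\bB\big(\cc(\bB\bv)\,\bv-\bh(\bB\bv)\big)\big\|\le\delta\,,\qquad|\lambda-\ell(\bB\bv)|\le\delta\,,\label{eq:SE}\\
&\<\bu,(\lambda-\bX)\bu\>\ge\Delta\|\bu\|^2\qquad\text{for all }\bu\in T(S,\bv)\,.\label{eq:curv}
\end{align}
\end{proposition}
The bounds (\ref{eq:SE}) are the fixed point equations of state evolution. They are asserted here for all approximate stationary points, whatever their origin. The next lemma is deterministic and turns (\ref{eq:curv}) into a global statement.

\begin{lemma}\label{lem:det}
Let $\bY$ be symmetric and $\eps,\Delta>0$. Suppose that $\<\bu,(\lambda-\bY)\bu\>\ge\Delta\|\bu\|^2$ on $T(S,\bv)$ for every configuration with $\|\lambda\bv-\bY\bv-\bs\|<\eps$. Then $\bY$ has exactly one stationary point $\bv^+$, and for all $\bv\in\Omega$,
\begin{align}
\min\Big(\frac\Delta2,\frac\eps3\Big)\|\bv-\bv^+\|^2\le\lambda^+(\bY)-\<\bv,\bY\bv\>\le\max\Big(\frac2\Delta,\frac{2\|\bY\|}{\eps^2}\Big)\Res_{\bY}(\bv)^2\,.
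\end{align}
\end{lemma}
Proposition \ref{prop:key} is proved in Section \ref{sec:first}, and Lemma \ref{lem:det} in Section \ref{sec:unique}.

\section{Ascent algorithms}\label{sec:alg}

\subsection{Algorithm definition}

In the spirit of \cite{ABS}, we call $(\bv^t)_{t\ge0}\subseteq\Omega$ an \emph{ascent sequence} with parameter $a>0$ if, for all $t$,
\begin{align}\label{eq:ascent}
\<\bv^{t+1},\bY\bv^{t+1}\>-\<\bv^t,\bY\bv^t\>\ge a\,\min\big\{\Res_{\bY}(\bv^t),\Res_{\bY}(\bv^{t+1})\big\}^2\,.
\end{align}
The simplest example is projected power iteration with a shift $L\ge\|\bY\|+1$:
\begin{align}\label{eq:power}
\bv^{t+1}=\frac{((\bY+L)\bv^t)_+}{\|((\bY+L)\bv^t)_+\|}\,.
\end{align}
This is also projected gradient ascent with a constant step size.

To check (\ref{eq:ascent}), put $\by=(\bY+L)\bv^t$ and $\bq=\bv^{t+1}-\bv^t$. Since $\<\by,\bv^t\>\ge1$, we have $\by_+\ne0$, and $\bv^{t+1}$ maximizes $\<\by,\cdot\>$ over $\Omega$. The left side of (\ref{eq:ascent}) thus equals $2\<\by,\bq\>+\<\bq,(\bY+L)\bq\>\ge\|\bq\|^2$. Next, $\by=\|\by_+\|\bv^{t+1}-\bs$ with $\bs\ge0$ orthogonal to $\bv^{t+1}$. Hence $\Res_{\bY}(\bv^{t+1})\le\|(\bY+L)\bq\|\le2L\|\bq\|$, and we can take $a=1/(4L^2)$.

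\subsection{Computational complexity}

\begin{theorem}\label{th:alg}
On the event of Theorem \ref{th:main}, every ascent sequence with parameter $a$ satisfies, for all $t\ge0$,
\begin{align}
\frac1{C_*}\|\bv^t-\bv^+\|^2\le\lambda^+(\bY)-\<\bv^t,\bY\bv^t\>\le2\|\bY\|\,\Big(1+\frac a{C_*}\Big)^{-t}\,.
\end{align}
\end{theorem}
\begin{proof}
Let $\Gamma_t$ be the middle expression. It is non-increasing and $\Gamma_0\le2\|\bY\|$. By (\ref{eq:ascent}) and (\ref{eq:PL}), $\Gamma_t-\Gamma_{t+1}\ge(a/C_*)\Gamma_{t+1}$.
\end{proof}
With $L$ a sufficiently large constant, iteration (\ref{eq:power}) therefore finds the optimizer to $k$ bits of precision in $O(n^2k)$ arithmetic operations. The starting point can be chosen by an adversary who sees the matrix.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Let $\nu$ be the semicircle law on $[-2,2]$. For $0<\varrho\le1$ define
\begin{align}
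\Psi(\varrho,\lambda)=\varrho\int\log|\lambda-\sqrt\varrho\,t|\,\nu(\de t)\,,
\end{align}
and put $\Psi(0,\lambda)=0$. This function is continuous on $[0,1]\times\reals$. For $d\ge0$ define
\begin{align}\label{eq:defI}
\lambda_*=\sqrt{d^2+4\varrho}\,,\qquad\sigma=\frac{d+\lambda_*}2\,,\qquad
I(\varrho,d,\lambda)=\frac12\int_\lambda^{\lambda_*}\Big(d-\sgn(t)\sqrt{(t^2-4\varrho)_+}\Big)\de t\,.
\end{align}
The integrand is non-increasing and vanishes at $t=\lambda_*$. Hence $I\ge0$, and for $d>0$ equality holds only at $\lambda=\lambda_*$. The condition $d\ge0$ is where the positivity of the signal will enter the first moment.

\begin{lemma}\label{lem:exp}
For $0<\varrho\le1$, $d\ge0$ and $\lambda\in\reals$,
\begin{align}
\Psi(\varrho,\lambda)-\varrho\log\sigma-\frac{\lambda^2-\sigma^2}2+(\lambda-\sigma)d+\frac{(\lambda-d)^2}4=-I(\varrho,d,\lambda)\,.
\end{align}
\end{lemma}
\begin{proof}
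The Stieltjes transform of $\nu$ gives $\partial_\lambda\Psi=\frac12\big(\lambda-\sgn(\lambda)\sqrt{(\lambda^2-4\varrho)_+}\big)$. So the two sides have the same derivative in $\lambda$, and it suffices to compare them at $\lambda_*$.

Put $b=\varrho/\sigma$. Then $\lambda_*=\sigma+b$, $d=\sigma-b$ and $\sigma\ge\sqrt\varrho$. Integrating the formula for $\partial_\lambda\Psi$ from $+\infty$ gives $\Psi(\varrho,\lambda_*)=\varrho\log\sigma+b^2/2$. The left side at $\lambda_*$ is therefore $b^2/2-(\sigma b+b^2/2)+b(\sigma-b)+b^2=0$.
\end{proof}

\begin{lemma}\label{lem:logdet}
For every $\kappa,\Lambda>0$ there is $\eta\in(0,1)$ such that, for large $n$, the following holds with probability at least $1-e^{-n}$. For all $S\subseteq[n]$ and $|\lambda|\le\Lambda$,
\begin{align}\label{eq:logdet}
\tfrac12\log\det\big((\lambda-\bZ_{SS})^2+\eta^2\big)\le n\big(\Psi(|S|/n,\lambda)+\kappa\big)\,.
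\end{align}
\end{lemma}
\begin{proof}
Define $\Psi_\eta$ as $\Psi$, with $\frac12\log(x^2+\eta^2)$ in place of $\log|x|$. By Dini's theorem we can fix $\eta$ so that $\Psi_\eta\le\Psi+\kappa/4$ on $[0,1]\times[-\Lambda,\Lambda]$. By Wigner's theorem, the left side of (\ref{eq:logdet}) has expectation $n\Psi_\eta(|S|/n,\lambda)+o(n)$, uniformly in $S$ and $\lambda$.

The left side is $O(1/\eta)$-Lipschitz in the standard Gaussian variables that define $\bZ$. It thus exceeds its mean by $\kappa n/4$ with probability at most $e^{-\kappa^2\eta^2n^2/C}$. It is also $(n/\eta)$-Lipschitz in $\lambda$. A union bound over the $2^n$ sets and a fixed grid of values of $\lambda$ finishes the proof.
\end{proof}

From now on $\bB$ is admissible and $n$ is large. Fix $K_0$ with $\|\bB\|_F\le K_0$ and $\<\one,\bB\one\>\ge n/K_0$. For the next two lemmas fix also $\bv'\in\Omega$, and set
\begin{align}\label{eq:mu}
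\bmu=\bB\bv'\,,\qquad d=\<\bmu,\bv'\>\ge0\,.
\end{align}
By Cauchy--Schwarz, $0\le\sqrt n\mu_i\le b_i$. The symbols $\bh,\cc,\rho,\ell,\bp,\bphi,\bw$ refer to this $\bmu$. All constants are uniform in $\bv'$.

Let $\bv\in\Omega$ be supported in $S$. We call $(S,\bv)$ \emph{$\delta$-typical} if
\begin{align}\label{eq:typ}
\big||S|/n-\rho\big|\le\delta\,,\qquad\|\bB(\cc\bv-\bh)\|\le\delta\,,\qquad\|\bB(\bmu_S-\bp\circ\bmu)\|\le\delta\,.
\end{align}
Let $\cO_S$ be the closed orthant of vectors that are non-negative on $S$ and non-positive on $S^c$.

\begin{lemma}\label{lem:gauss}
$(a)$ For $0<\gamma\le1$, let $N_\gamma$ be the number of sets $S$ with ${\rm dist}(\bw,\cO_S)\le\gamma$. Then $\E N_\gamma^2\le e^{5\sqrt\gamma\,n}$.

$(b)$ For every $\delta_1>0$ there are $\gamma_0,\kappa_0>0$ such that the following holds with probability at least $1-e^{-\kappa_0n}$. If $(S,\bv,\bs,\lambda)$ is a configuration and $\|\bw-(\sigma\bv-\bs)\|\le\gamma_0$ for some $\sigma>0$, then $(S,\bv)$ is $\delta_1$-typical.
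\end{lemma}
\begin{proof}
Let $U=\{i:w_i>0\}$.

$(a)$ We have ${\rm dist}(\bw,\cO_S)^2=\sum_{i\in S\triangle U}w_i^2$. Hence $N_\gamma\le e^{\gamma n}\prod_i(1+e^{-nw_i^2/\gamma})$. The factors are independent, and each has second moment at most $1+3\E e^{-nw_i^2/\gamma}\le1+3\sqrt{\gamma/2}$.

$(b)$ For fixed $\delta_2>0$, each of the following holds outside an event of exponentially small probability:
\begin{gather*}
\big|\|\bw_+\|-\cc\big|\le\delta_2\,,\qquad\|\bB(\bw_+-\bh)\|\le\delta_2\,,\qquad\big||U|/n-\rho\big|\le\delta_2\,,\\
\#\{i:|w_i|\le\delta_2/\sqrt n\}\le\delta_2n\,,\qquad\|\bB(\bmu_U-\bp\circ\bmu)\|\le\delta_2\,.
\end{gather*}
The first two follow from Gaussian concentration and $\E\|\bB(\bw_+-\bh)\|^2\le\|\bB\|_F^2/n$. The next two follow from Hoeffding's inequality.

For the last one, use (\ref{eq:adm}) to choose $K$ so that the coordinates with $b_i>K$ contribute at most $\delta_2/2$. What remains is a sum of independent centered vectors, each of norm at most $K^2/n$. Its norm has mean at most $K^2/\sqrt n$, and the bounded differences inequality applies.

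Assume these five bounds, and let $\bw^0=\sigma\bv-\bs$ be within $\gamma_0$ of $\bw$. Since $\bw^0_+=\sigma\bv$, we get $\|\sigma\bv-\bw_+\|\le\gamma_0$ and $|\sigma-\cc|\le\gamma_0+\delta_2$. Therefore $\|\bB(\cc\bv-\bh)\|\le C(\gamma_0+\delta_2)$.

For $i\in S\triangle U$ we have $|w_i|\le|w_i-w_i^0|$. Thus $|S\triangle U|\le\delta_2n+(\gamma_0/\delta_2)^2n$. By (\ref{eq:adm}), $\|\bmu_{S\triangle U}\|$ is small when $|S\triangle U|/n$ is small. Choosing first $\delta_2$ and then $\gamma_0$ small enough gives (\ref{eq:typ}) with $\delta_1$.
\end{proof}

For a non-zero $\by$ supported in $S$, let
\begin{align}
M(S,\by)=\max\{\<\bu,\bX\bu\>:\ \bu\in T(S,\by),\ \|\bu\|=1\}\,.
\end{align}
For fixed $S$ and $\by$, this variable depends only on the compression of $\bZ$ to $\by^\perp$. It is therefore independent of $\bZ\by$.

\begin{lemma}\label{lem:PF}
There are $\delta_0,\Delta,\kappa_0>0$ with the following property. Suppose that $(S,\bv)$ is $\delta_0$-typical and $\|\bB\bv-\bmu\|\le\delta_0$. Then $\cc-\rho/\cc\ge\Delta$. Further, for every fixed non-zero $\by$ supported in $S$,
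\begin{align}\label{eq:Mtail}
\prob\{M(S,\by)>\ell-3\Delta\}\le e^{-\kappa_0n}\,.
\end{align}
\end{lemma}
\begin{proof}
The hypotheses and (\ref{eq:ident}) give, with errors in Euclidean norm,
\begin{align}\label{eq:fp}
\cc\,\bmu=\bB\bh+O(\delta_0)=\bB\bmu_S+\bB\bphi+O(\delta_0)\,.
\end{align}
We first show that $\sqrt\rho$ and $\theta=\|\bB_{SS}\|$ are both smaller than $\cc$ by a constant.

Entrywise, $\bh\ge\phi(0)\one/\sqrt n$ and $\bh\ge\bmu$. The first bound gives $\|\bB\bh\|\ge\phi(0)/K_0$, so $\|\bmu\|\ge1/C$ when $\delta_0$ is small. The second bound then gives $\cc^2-\rho=\<\bmu,\bh\>\ge\|\bmu\|^2\ge1/C$.

If $\theta<1/2$, then $\cc-\theta\ge1/\sqrt2-1/2$. Otherwise let $\bu\ge0$ be a unit Perron eigenvector of $\bB_{SS}$, extended by zero. Then $\bB\bu$ equals $\theta\bu$ on $S$, and it is non-negative on $S^c$. Taking the scalar product of (\ref{eq:fp}) with $\bu$ yields
\begin{align}\label{eq:CW}
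(\cc-\theta)\<\bu,\bmu\>\ge\theta\<\bu,\bphi\>-C\delta_0\,.
\end{align}
The eigenvector equation gives $\sqrt n\,u_i\le2b_i$. By (\ref{eq:adm}) there is a constant $K$ with $\sum_{b_i\le K}u_i^2\ge1/2$, and hence $\sum_{b_i\le K}u_i\ge\sqrt n/(4K)$. On these coordinates $0\le\sqrt n\mu_i\le K$, so $\<\bu,\bphi\>\ge\phi(K)/(4K)$. Since $0\le\<\bu,\bmu\>\le K_0$, inequality (\ref{eq:CW}) gives $\cc-\theta\ge1/C$ when $\delta_0$ is small.

We have shown that $\max(\theta,\sqrt\rho)\le\cc-\Delta_1$, for a constant $\Delta_1\in(0,1)$ that does not depend on $\delta_0$. Put $t=\cc-\Delta_1/2$ and $\Delta=\Delta_1^2/(10(1+K_0))$. Then $\cc-\rho/\cc\ge\Delta$, and
\begin{align}
\ell-\Big(t+\frac\rho t\Big)=(\cc-t)\Big(1-\frac\rho{\cc t}\Big)\ge\frac{\Delta_1^2}{2\cc}\ge5\Delta\,.
\end{align}

Let $T=T(S,\by)$, and let $\bB_T,\bg_T$ be the compression of $\bB$ and the projection of $\bg$ on $T$. Note that $t-\bB_T\succeq\Delta_1/2$. On the unit sphere, the increments of $\<\bu,\bZ\bu\>$ have smaller variance than those of $2\<\bg,\bu\>/\sqrt n$. The Sudakov--Fernique inequality, which allows a common mean \cite{Vit}, gives
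\begin{align}
\E M(S,\by)&\le\E\max_{\bu\in T,\,\|\bu\|=1}\Big\{\<\bu,\bB\bu\>+\frac2{\sqrt n}\<\bg,\bu\>\Big\}
\le t+\frac1n\E\<\bg_T,(t-\bB_T)^{-1}\bg_T\>\nonumber\\
&=t+\frac1n{\rm Tr}\,(t-\bB_T)^{-1}\le t+\frac{\rho+\delta_0}t+O(n^{-1/2})\,.
\end{align}
The last step uses $\|\bB_T\|_F\le K_0$. For small $\delta_0$ the right side is at most $\ell-4\Delta$. Gaussian concentration yields (\ref{eq:Mtail}).
\end{proof}

\subsection{First moment: Proof of Proposition \ref{prop:key}}\label{sec:first}

Take $\Delta,\delta_0$ from Lemma \ref{lem:PF}, and assume without loss of generality that $\delta\le\Delta$. On the event $\|\bZ\|\le3$, configurations with $\|\lambda\bv-\bX\bv-\bs\|\le1$ have $|\lambda|+1\le\Lambda$ and $\|\bs\|\le\Lambda$, for a constant $\Lambda$.

\vspace{0.2cm}
\noindent{\bf Choice of parameters.} Let $\delta_1\le\min(\delta_0,\delta/2)$. Suppose that $(S,\bv)$ is $\delta_1$-typical and $\|\bB\bv-\bmu\|\le\delta_1$. Then
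\[
d=\<\bv',\bB\bv\>+O(\delta_1)=\frac{\<\bmu,\bh\>}\cc+O(\delta_1)=\cc-\frac\rho\cc+O(\delta_1)\,.
\]
At $(\varrho,d)=(\rho,\cc-\rho/\cc)$ we have $\lambda_*=\ell$, and $\cc-\rho/\cc\ge\Delta$ by Lemma \ref{lem:PF}. By continuity of $I$ and compactness, we can fix $\delta_1$ and $\kappa_0>0$ so that every such pair satisfies
\begin{align}\label{eq:Ipos}
I(|S|/n,d,\lambda)\ge\kappa_0\qquad\text{whenever }|\lambda|\le\Lambda\text{ and }|\lambda-\ell|\ge\delta/4\,.
\end{align}
We decrease $\kappa_0\le1$ so that it also serves in Lemma \ref{lem:PF} and in Lemma \ref{lem:gauss}$(b)$ for this $\delta_1$. Below, ``typical'' means $\delta_1$-typical.

Put $\kappa=\kappa_0/16$ and take $\eta$ from Lemma \ref{lem:logdet}. Let $\cE$ be the event that $\|\bZ\|\le3$ and (\ref{eq:logdet}) holds. Let $\gamma>0$ be a sufficiently small constant, and set
\begin{align}
\tau=\gamma\eta/10\,,\qquad\eps=\kappa\tau/11\,.
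\end{align}
In particular we require $\eps\le\delta_1$.

\vspace{0.2cm}
\noindent{\bf Discretization.} At most $16K_0^2/\eps^2$ eigenvalues of $\bB$ exceed $\eps/4$ in absolute value. Hence there is a finite subset of $\Omega$, of size bounded independently of $n$, such that every $\bv\in\Omega$ satisfies $\|\bB(\bv-\bv')\|\le\eps$ for some $\bv'$ in this subset.

Given a configuration with $\|\lambda\bv-\bX\bv-\bs\|\le\eps$, choose such a $\bv'$, define $\bmu,d$ by (\ref{eq:mu}), and round $\lambda$ to a multiple of $\eps$. We obtain
\begin{align}\label{eq:approx}
\|\lambda\bv-\bZ\bv-\bs-\bmu\|\le3\eps\,,\qquad\|\bB\bv-\bmu\|\le\eps\,,\qquad\|\bs\|\le\Lambda\,.
\end{align}
Call a solution of (\ref{eq:approx}) \emph{bad}
\begin{itemize}
\item of type 1, if $(S,\bv)$ is not typical;
\item of type 2, if $(S,\bv)$ is typical and $|\lambda-\ell|\ge\delta/4$;
\item of type 3, if $(S,\bv)$ is typical and $M(S,\bv)>\ell-2\Delta$.
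\end{itemize}
If the solution is not bad, then the original configuration satisfies (\ref{eq:SE}) and (\ref{eq:curv}), because $\eps$ is small and $\bh,\cc,\ell$ are Lipschitz. There are boundedly many pairs $(\bv',\lambda)$. So it suffices to fix one pair and one type $j$, and to show that, on $\cE$, a bad solution exists with exponentially small probability. For $j=2$ we may assume $|\lambda-\ell|\ge\delta/4$.

\vspace{0.2cm}
\noindent{\bf A weighted volume.} Let $\cC_S\subseteq\cO_S$ be the set of vectors $\bv-\bs$ that come from configurations on $S$ satisfying the last two conditions in (\ref{eq:approx}), with $(S,\bv)$ not typical if $j=1$ and typical if $j=2,3$. This set is deterministic. Let $\cD_S$ be its closed $\gamma$-neighborhood.

For $j=1,2$ put $\chi_S(\bz)=1$. For $j=3$ let $\chi_S(\bz)$ be the indicator of $M(S,\bz_S)>\ell-3\Delta$. Let $\psi_\tau$ be the density of $\tau\bg/\sqrt n$, and define
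\begin{align}
{\cal L}_S\bz&=(\lambda-\bZ)\bz_S+\bz_{S^c}\,,\\
W&=\sum_{S\ne\emptyset}e^{n(\Psi(|S|/n,\lambda)+\kappa)}\int_{\cD_S}\chi_S(\bz)\,\psi_\tau({\cal L}_S\bz-\bmu)\,\de\bz\,.
\end{align}
The map ${\cal L}_S$ is linear, and ${\cal L}_S(\bv-\bs)=\lambda\bv-\bZ\bv-\bs$.

\vspace{0.2cm}
\noindent{\bf A bad solution forces $W\ge e^{-\kappa n}/2$ on $\cE$.} Let $\bz^0=\bv-\bs$ be a bad solution on $S$. Put $\bR=((\lambda-\bZ_{SS})^2+\eta^2)^{1/2}$. Substitute $\bz=\bz^0+\bq$, where $\bq$ is the following linear function of $\bx\in\reals^n$:
\begin{align}
\bq_S=\frac\tau{\sqrt n}\bR^{-1}\bx_S\,,\qquad\bq_{S^c}=(\bZ\bq_S)_{S^c}+\frac\tau{\sqrt n}\bx_{S^c}\,.
\end{align}
The Jacobian is $(\tau/\sqrt n)^n/\det\bR$, and $\|{\cal L}_S\bq\|\le\tau\|\bx\|/\sqrt n$.

Restrict to $\|\bx\|\le2\sqrt n$. Then $\|\bq\|\le10\tau/\eta=\gamma$, so $\bz\in\cD_S$. Also $\chi_S(\bz)=1$, since $|M(S,\bz_S)-M(S,\bv)|\le C\gamma\le\Delta$. Finally, by (\ref{eq:approx}),
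\begin{align}
\frac n{2\tau^2}\|{\cal L}_S\bz-\bmu\|^2\le\frac{\|\bx\|^2}2+n\Big(\frac{6\eps}\tau+\frac{9\eps^2}{2\tau^2}\Big)\le\frac{\|\bx\|^2}2+\kappa n\,.
\end{align}
The integral indexed by $S$ is thus at least $e^{-\kappa n}\prob\{\|\bg\|\le2\sqrt n\}/\det\bR$. The claim follows from (\ref{eq:logdet}).

\vspace{0.2cm}
\noindent{\bf The expectation of $W$.} Fix $S$ and $\bz\in\cD_S$. Write $\varrho=|S|/n$ and $\by=\lambda\bz_S+\bz_{S^c}-\bmu$, so that ${\cal L}_S\bz-\bmu=\by-\bZ\bz_S$. Since $\<\bmu,\bv\>=\<\bv',\bB\bv\>$, the definition of $\cD_S$ gives
\begin{align}\label{eq:near}
\|\bz_S\|=1+O(\gamma)\,,\qquad\<\bmu,\bz_S\>=d+O(\gamma)\,,\qquad\|\by\|\le C\,.
\end{align}
The variable $\chi_S(\bz)$ is independent of $\bZ\bz_S$. Further, $\E\psi_\tau(\by-\bZ\bz_S)$ is the density at $\by$ of $\bZ\bz_S+\tau\bg/\sqrt n$. This vector is centered Gaussian with covariance $(\|\bz_S\|^2+\tau^2+\bz_S\bz_S^{\sT})/n$. Therefore
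\begin{align}\label{eq:dens}
\E\psi_\tau(\by-\bZ\bz_S)\le\Big(\frac n{2\pi}\Big)^{n/2}\exp\Big\{n\Big(-\frac{\|\by\|^2}2+\frac{\<\by,\bz_S\>^2}4+C\gamma\Big)\Big\}\,.
\end{align}

Let $\sigma=\sigma(\varrho,d)$ be as in (\ref{eq:defI}), and put $\bx=\sigma\bz_S+\bz_{S^c}$. By (\ref{eq:near}),
\begin{align}
\<\by,\bz_S\>&=\lambda-d+O(\gamma)\,,\\
\|\by\|^2&=\|\bx-\bmu\|^2+\lambda^2-\sigma^2-2(\lambda-\sigma)d+O(\gamma)\,.
\end{align}
Change variables from $\bz$ to $\bx$, so that $\de\bz=\sigma^{-\varrho n}\de\bx$, and let $\cD'_S$ be the image of $\cD_S$. The factor $(n/2\pi)^{n/2}e^{-n\|\bx-\bmu\|^2/2}$ is the density of $\bw$. The remaining terms in the exponent are exactly those of Lemma \ref{lem:exp}. We conclude that
\begin{align}\label{eq:EW}
\E W\le e^{n(\kappa+C\gamma)}\sum_{S:\,\cC_S\ne\emptyset}e^{-nI(|S|/n,d,\lambda)}\;\prob\{\bw\in\cD'_S\}\;\sup_{\bz\in\cD_S}\E\chi_S(\bz)\,.
\end{align}

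Every point of $\cD'_S$ lies within $C\gamma$ of a point $\sigma\bv-\bs\in\cO_S$ with $\bv-\bs\in\cC_S$. By Lemma \ref{lem:gauss}$(a)$, the probabilities $\prob\{\bw\in\cD'_S\}$ sum to at most $e^{C\sqrt\gamma\,n}$. Recall that $I\ge0$. Each type now yields an exponential gain.
\begin{itemize}
\item For $j=1$, the event that $\bw\in\cD'_S$ for some $S$ has probability at most $e^{-\kappa_0n}$, by Lemma \ref{lem:gauss}$(b)$. By Cauchy--Schwarz and Lemma \ref{lem:gauss}$(a)$, the probabilities in (\ref{eq:EW}) sum to at most $e^{(C\sqrt\gamma-\kappa_0/2)n}$.
\item For $j=2$, every term has $I\ge\kappa_0$, by (\ref{eq:Ipos}).
\item For $j=3$, every term has $\E\chi_S(\bz)\le e^{-\kappa_0n}$, by Lemma \ref{lem:PF}.
\end{itemize}
In all cases $\E W\le e^{(\kappa+C\sqrt\gamma-\kappa_0/2)n}$. Take $\gamma$ with $C\sqrt\gamma\le\kappa_0/8$. By Markov's inequality, the probability that $\cE$ holds and a bad solution exists is at most $2e^{-\kappa_0n/4}$.

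Summing over the boundedly many cases, adding $\prob(\cE^c)$ and decreasing $\eps$ if needed proves the proposition.\qed

\subsection{Uniqueness: Proof of Lemma \ref{lem:det}}\label{sec:unique}

For $\|\be\|<\eps$, let $f_{\be}(\bv)=\<\bv,\bY\bv\>+2\<\be,\bv\>$. Call $\bv\in\Omega$ \emph{critical} for $\be$ if $\lambda\bv-\bY\bv-\bs=\be$ for some $\lambda$ and some $\bs\ge0$ orthogonal to $\bv$. In that case $\lambda=\<\bv,\bY\bv+\be\>$, so $\lambda$ and $\bs$ are continuous functions of $(\bv,\be)$.

At a critical point we take $S=\{i:s_i=0\}$. The hypothesis then applies to $(S,\bv,\bs,\lambda)$. For every $\tilde\bv\in\Omega$, with $\bq=\tilde\bv-\bv$, we have $\<\bv,\bq\>=-\|\bq\|^2/2$ and therefore
\begin{align}\label{eq:expand}
f_{\be}(\tilde\bv)-f_{\be}(\bv)=-2\<\bs,\tilde\bv\>-\<\bq,(\lambda-\bY)\bq\>\,.
\end{align}

\noindent{\bf Critical points are strict local maxima.} Write $\bq=\bu+\tilde\bv_{S^c}-\frac12\|\bq\|^2\bv$, with $\bu\in T(S,\bv)$. For a constant $C'$ depending on $\lambda$, $\bY$ and $\Delta$,
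\[
\<\bq,(\lambda-\bY)\bq\>\ge\frac\Delta2\|\bu\|^2-C'\big(\|\tilde\bv_{S^c}\|^2+\|\bq\|^4\big)\,.
\]
Also $\<\bs,\tilde\bv\>\ge\|\tilde\bv_{S^c}\|\min_{i\notin S}s_i$, and this minimum is positive. Thus (\ref{eq:expand}) is negative for all small $\bq\neq0$.

\vspace{0.2cm}
\noindent{\bf Critical points are isolated and stable.} Let $\tilde\bv$ be critical for $\tilde\be$, with multipliers $\tilde\lambda,\tilde\bs$. Add (\ref{eq:expand}) to the same identity with the two points exchanged. This gives
\[
\<\bq,(\lambda+\tilde\lambda-2\bY)\bq\>\le2\<\tilde\be-\be,\bq\>\,.
\]
As $(\tilde\bv,\tilde\be)\to(\bv,\be)$, we have $\tilde\lambda\to\lambda$ and $\tilde\bs\to\bs$. In particular $\bq$ is eventually supported in $S$. Since $\<\bv,\bq\>=-\|\bq\|^2/2$, the left side is at least $(2\Delta-o(1))\|\bq\|^2$. Hence
\begin{align}\label{eq:lip}
\|\tilde\bv-\bv\|\le\big(\Delta^{-1}+o(1)\big)\|\tilde\be-\be\|\,.
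\end{align}
Taking $\tilde\be=\be$ shows that the critical points for $\be$ are isolated. They form a compact set, so there are finitely many.

\vspace{0.2cm}
\noindent{\bf There is only one.} Let $P(\bv)=\by_+/\|\by_+\|$, where $\by=(\bY+L)\bv+\be$ and $L=\|\bY\|+\|\be\|+1$. As in Section \ref{sec:alg}, the map $P:\Omega\to\Omega$ is continuous and
\[
f_{\be}(P(\bv))-f_{\be}(\bv)\ge\|P(\bv)-\bv\|^2\,.
\]
Its fixed points are exactly the critical points. Along any orbit the steps tend to zero, so all limit points are critical. Since there are finitely many, the orbit converges to one of them.

Let $\bv$ be critical. Choose a closed ball $U$ in $\Omega$ around $\bv$ that contains no other critical point, and on which $\bv$ is the only maximizer of $f_{\be}$. For small $t>0$, the set
\[
U_t=\{\tilde\bv\in U:f_{\be}(\tilde\bv)>f_{\be}(\bv)-t\}
\]
is an arbitrarily small open neighborhood of $\bv$. By continuity $P(U_t)\subseteq U$, and by monotonicity $P(U_t)\subseteq U_t$. Orbits that enter $U_t$ therefore converge to $\bv$, and the basin of attraction of $\bv$ is open.

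These basins partition the connected set $\Omega$. So there is exactly one critical point $\bv(\be)$, which must be the global maximizer of $f_{\be}$.

\vspace{0.2cm}
\noindent{\bf The two inequalities.} Being a unique maximizer, $\bv(\be)$ is continuous in $\be$. Applying (\ref{eq:lip}) along the segment from $0$ to $\be$ gives $\|\bv(\be)-\bv^+\|\le\|\be\|/\Delta$, where $\bv^+=\bv(0)$.

Suppose $\Res_{\bY}(\bv)<\eps$. Then $\bv=\bv(\be)$ for some $\be$ with $\|\be\|=\Res_{\bY}(\bv)$. From $f_{\be}(\bv^+)\le f_{\be}(\bv)$ we get
\[
f_0(\bv^+)-f_0(\bv)\le2\<\be,\bv-\bv^+\>\le2\|\be\|^2/\Delta\,.
\]
If $\Res_{\bY}(\bv)\ge\eps$, we use instead $f_0(\bv^+)-f_0(\bv)\le2\|\bY\|$. This proves the upper bound.

For the lower bound, take any $\bv\in\Omega$. Put $\be=\alpha(\bv-\bv^+)$ with $\alpha=\min(\Delta/2,\eps/3)$, so that $\|\be\|<\eps$. Then
\[
f_{\be}(\bv)\le f_{\be}(\bv(\be))\le f_0(\bv^+)+2\<\be,\bv^+\>+2\|\be\|^2/\Delta\,.
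\]
Rearranging gives $f_0(\bv^+)-f_0(\bv)\ge\alpha\|\bv-\bv^+\|^2$.\qed

\appendix

\section{Proof of Theorems \ref{th:main}--\ref{th:LV}}\label{app:main}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Proposition \ref{prop:key} with $\delta=1$, and put $\eps_*=\min(\eps,\Delta)/2$. Let $\|\bE\|\le\eps_*$. A configuration with $\|\lambda\bv-\bY\bv-\bs\|<\eps/2$ satisfies $\|\lambda\bv-\bX\bv-\bs\|\le\eps$. By (\ref{eq:curv}), $\<\bu,(\lambda-\bY)\bu\>\ge(\Delta/2)\|\bu\|^2$ on $T(S,\bv)$. Since $\|\bY\|\le C$, Lemma \ref{lem:det} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spikes}]
We have $\<\one,\bB\one\>/n\to\|\E V\|^2>0$. Also $b_i$ is at most $\|\bA\|$ times the norm of the $i$-th row of $\sqrt n\,\bA$. Convergence of second moments then gives (\ref{eq:adm}).

Let $m_n=\bA^{\sT}\bv^+$, so that $\bB\bv^+=\bA m_n$. Proposition \ref{prop:key} holds for every $\delta$, and $\|\bA^{\sT}\by\|^2\le\|\by\|\|\bB\by\|$ for every $\by$. By Borel--Cantelli, almost surely
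\[
\cc(\bA m_n)\,m_n-\bA^{\sT}\bh(\bA m_n)\to0\,,\qquad\lambda^+-\ell(\bA m_n)\to0\,.
\]
Uniformly on bounded subsets of $\reals^r_{\ge0}$, we have $\cc(\bA m)\to\cc_V(m)$ and $\bA^{\sT}\bh(\bA m)\to\cc_V(m){\sf F}_V(m)$. So every limit point of the bounded sequence $m_n$ solves $m={\sf F}_V(m)$. By (\ref{eq:ident}), $\ell=2\cc-\<\bmu,\bh\>/\cc$. Along the corresponding subsequence, $\lambda^+$ therefore tends to $2\cc_V(m)-\|m\|^2$.

It remains to prove uniqueness. Every solution has positive coordinates. The function $H(x)=\E(x+G)_+$ is increasing, and $H(tx)<\E(tx+tG)_+=tH(x)$ for $t>1$. Let $m,m'$ be solutions with $\cc_V(m)\ge\cc_V(m')$, and let $k$ maximize the ratio $t=m_k/m'_k$. If $t>1$, then
\[
\cc_V(m)\,m_k\le\E V_kH(t\<m',V\>)<t\,\cc_V(m')\,m_k'=\cc_V(m')\,m_k\,,
\]
which is impossible. So $m\le m'$. Together with $\cc_V(m)\ge\cc_V(m')$, this forces $\<m,V\>=\<m',V\>$ almost surely. Hence $m={\sf F}_V(m)={\sf F}_V(m')=m'$.
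\end{proof}

\begin{proof}[Proof of Theorem \ref{th:null}]
Since $\bX$ has a density, the following holds almost surely for all $S\neq\emptyset$. The eigenvalues of $\bX_{SS}$ are simple. Each unit eigenvector $\bu$, extended by zero, has $u_i\neq0$ on $S$ and $(\bX\bu)_i\ne0$ on $S^c$.

Fix such an $\bX$. A stationary point of $\bD\bX\bD$ with support $S$ has the form $\bD\bu$, for one of these eigenvectors. Conversely, each $\bu$ gives a stationary point for exactly one $\bD$, namely
\[
D_{ii}=\sgn(u_i)\quad\text{on }S\,,\qquad D_{ii}=-\sgn((\bX\bu)_i)\quad\text{on }S^c\,.
\]
If the eigenvalue of $\bu$ is the largest one, this point is a local maximizer, by the first step of Section \ref{sec:unique}. Otherwise there is a direction of ascent within the face.

The largest eigenvalue has two unit eigenvectors. Summed over the $2^n$ matrices $\bD$, the number of local maximizers with value in $J$ is therefore $2\,\#\{S\ne\emptyset:\lambda_{\max}(\bX_{SS})\in J\}$. Divide by $2^n$ and take expectations.

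For the GOE, $|S|/n=1/2+O(n^{-1/2})$ and $\lambda_{\max}(\bZ_{SS})=2\sqrt{|S|/n}+O(n^{-2/3})$ in probability \cite{AGZ}. The last claim follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LV}]
Let $Q(\bx)=2\<\br,\bx\>-\<\bx,(\zeta-\bZ)\bx\>$. Along a positive solution,
\[
\frac{\de Q}{\de t}=2\sum_{i=1}^nx_i\big(r_i-\zeta x_i+(\bZ\bx)_i\big)^2\ge0\,.
\]
Almost surely all principal submatrices of $\zeta-\bZ$ are invertible, so there are finitely many equilibria. By LaSalle's principle, every bounded positive solution converges to one of them. The limit is saturated, since otherwise some coordinate would eventually grow exponentially. Recall that $\lambda^+(\bZ)\to\sqrt2$ in probability, by Theorem \ref{th:null}.

Suppose $\zeta<\sqrt2$. Then $Q$ is unbounded above on the open orthant. A solution started where $Q$ exceeds its values at all equilibria cannot be bounded.

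Suppose $\zeta>\sqrt2$, and put $a=(\zeta-\sqrt2)/2$. With probability tending to one, $\|\bZ\|\le3$ and $\lambda^+(\bZ)\le\zeta-a$. The superlevel sets of $Q$ in the orthant are then compact, so every positive solution converges to a saturated equilibrium. It remains to show that there is only one.

Let $\bx$ be a saturated equilibrium. It is non-zero, because $\br\ge0$ and $\br\ne0$. Put $\bv=\bx/\|\bx\|$, $\hat\br=\br/\|\br\|$ and $t=\|\br\|/\|\bx\|$. Then
\[
\zeta\bv-\bZ\bv-\bs=t\hat\br\,,\qquad\bs\ge0\,,\qquad\<\bs,\bv\>=0\,.
\]
Entrywise $0\le t\hat\br\le(\zeta-\bZ)\bv$, so $t\le\zeta+3$. Moreover $t\<\hat\br,\bv\>=\zeta-\<\bv,\bZ\bv\>\in[a,\zeta+3]$, and in particular $t\ge a$. Hence $\beta=t/\<\hat\br,\bv\>$ lies in the fixed interval
\[
J=\big[a^2/(\zeta+3),\ (\zeta+3)^2/a\big]\,.
\]
By construction, $\bv$ is a stationary point of $\bY_\beta=\bZ+\beta\hat\br\hat\br^{\sT}$, with value $\zeta$.

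For each $\beta\in J$ the signal $\beta\hat\br\hat\br^{\sT}$ is admissible. Theorem \ref{th:main} allows perturbations, and $J$ is compact. Finitely many applications of that theorem thus show that, with probability tending to one, $\bY_\beta$ has a unique stationary point for all $\beta\in J$ simultaneously. So $\bv$ is the maximizer for $\bY_\beta$, and $\lambda^+(\bY_\beta)=\zeta$.

Since $\<\hat\br,\bv\>>0$, we have $\lambda^+(\bY_{\beta'})>\zeta$ for every $\beta'>\beta$. Two saturated equilibria must therefore share the same $\beta$, hence the same $\bv$, and hence the same norm $\|\bx\|=\|\br\|/(\beta\<\hat\br,\bv\>)$.
\end{proof}

\end{document}
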